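\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,enumerate,bm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\bR{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\bE{{\mathbb E}}
\newcommand\ve{{\varepsilon}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Large deviations in a temperature gradient]
{Stationary large deviations and a phase transition for an anharmonic
chain in a temperature gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-equilibrium stationary state of a chain of anharmonic
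oscillators, fixed at one end and pulled at the other, whose particles
are coupled to Langevin thermostats with a macroscopic temperature
profile. We prove the full dynamical and stationary large deviation
principles for the deformation of the chain, for a class of interactions
that contains all confining polynomials. Letizia and Olla conjectured
that the stationary rate function is the free energy of the local Gibbs
measure. We show that it is non-local whenever the temperature is not
constant. For the quartic Fermi--Pasta--Ulam--Tsingou chain, with a
temperature that increases linearly towards the pulled end at any
positive rate, it is not even convex, and the corresponding pressure has
a first order phase transition. The proof obtains superexponential local
equilibrium from time reversal and closes the macroscopic equation by a
virial identity.
\end{abstract}
\maketitle

\section{Introduction}

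In equilibrium the probability of a macroscopic fluctuation is governed
by the free energy. Macroscopic fluctuation theory \cite{MFT,BGJL} turns
this relation into a definition: the free energy of a
\emph{non-equilibrium} stationary state is the rate function of its large
deviations. It should coincide with the \emph{quasi-potential}, the least
dynamical cost of producing a given profile from the typical one. To
justify this picture for a mechanical system, one has to prove the large
deviation principle for a measure that is not known explicitly, and then
understand the resulting functional.

A natural system for this purpose is a chain of $n$ anharmonic
oscillators under tension, with a Langevin thermostat attached to each
particle. Olla \cite{Ol} derived its diffusive hydrodynamic equation when
all the temperatures are equal. Letizia and Olla \cite{LO} treated a
macroscopic temperature profile, for which the stationary state carries a
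heat current, and deduced the Clausius inequality for transformations
between such states. They left the stationary large deviations open. In
the introduction of \cite{LO} they conjectured that the quasi-potential is
the free energy of the local Gibbs measure and has no non-local part.

In this article we prove the stationary large deviation principle, and we
find that the conjecture fails for \emph{every} non-constant temperature
profile. The rate function is $W=W_0-R$, where $W_0$ is the conjectured
local functional. The correction $R$ does not see fast oscillations of the
strain, and it is given by a control problem driven by the derivatives of
the temperature. It can change the thermodynamics qualitatively. Suppose
that the temperature increases linearly towards the pulled end, and that
the potential grows either faster or slower than quadratically. Then $W$
is not convex, and the pressure conjugate to the strain is not
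differentiable. So an arbitrarily small gradient produces a first order
transition in a one dimensional chain whose springs are independent in
equilibrium.

Non-local rate functions were found for the open exclusion process by
Derrida, Lebowitz and Speer \cite{DLS}. Their identification with the
quasi-potential, without an exact solution, is due to Bodineau and
Giacomin \cite{BG} and Farfan \cite{Fa}, again for exclusion processes. A
non-convex quasi-potential was computed in \cite{BGL} for the
Kipnis--Marchioro--Presutti model. For oscillator chains, the computations
of stationary rate functions that we know of concern harmonic interactions
\cite{Be,BKLL}. The harmonic chain with a thermostat at each site is
Gaussian, and Falasco, Baiesi, Molinaro, Conti and Baldovin \cite{Fal}
observed that its mode temperatures differ from what local equilibrium
suggests. To our knowledge, no large deviation principle for the profile
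in a non-equilibrium stationary state was known for an anharmonic chain.

The usual route to dynamical large deviations \cite{KOV,DV} goes through
superexponential one and two block estimates. These need a Dirichlet form
that controls all the variables, and the same is true of the control
theoretic proof in \cite{BBP}. In the chain the noise acts only on the
velocities. In \cite{LO} the missing control is recovered by entropic
hypocoercivity. That computation uses a bounded $V''$ and a regular initial
density, and it differentiates the drift. We have to allow arbitrary square
integrable adapted drifts, and we want to include quartic potentials.

Our argument uses no Dirichlet form. On the diffusive time scale the
microscopic space-time volume is $n^3$, so a violation of local
stationarity has probability $e^{-cn^3}$. We show that reversing time
changes the relevant probabilities only by a factor $e^{o(n^3)}$. The local
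statistics are therefore stationary for the reversed dynamics as well,
hence for the Hamiltonian flow and the thermostats separately. This forces
them to be Gibbsian, by an argument of the type introduced in \cite{FFL}.
The reversal formula itself is the generalized detailed balance relation,
see \cite{EPR,BL}. We then compare the chain with the macroscopic equation
through an exact virial identity, in which only a one-sided bound is
needed. This step is related to the $L^2$ method of \cite{FS} and to the
Young measure method of \cite{Va,OV}. It handles every forcing of finite
cost, so the formula of Bou\'e and Dupuis \cite{BD} gives both large
deviation bounds at once.

We work with a constant tension and with the $L^2$ topology on the
displacement. The large deviations of the energy profile, and of the
position of the last particle, are not covered here.

Section \ref{sec:model} contains the model and the statements. In Section
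\ref{sec:free} we study the quasi-potential and prove that it is non-local
and can be non-convex. The virial bounds and the time reversal estimate
are in Section \ref{sec:bounds}. In Section \ref{sec:limit} we identify the
limit of the controlled dynamics, and in Section \ref{sec:ldp} we deduce
the large deviation principles. Two auxiliary lemmas are proved in the
appendices.

\section{The dynamics and the results}\label{sec:model}

The chain has positions $q_1,\dots,q_n$ and velocities $p_1,\dots,p_n$. We
put $q_0=p_0=0$ and $r_i=q_i-q_{i-1}$. The energy is
$\cH=\sum_{i=1}^n(p_i^2/2+V(r_i))$, where $V$ is smooth and, for some
$c,C>0$,
\begin{equation}\label{eq:V}
\lim_{|r|\to\infty}\frac{V(r)}{|r|}=\infty,\qquad
\lim_{|r|\to\infty}\frac{V'(r)}{V(r)}=0,\qquad
rV'(r)\ge cV(r)-C .
\end{equation}
Convexity is not required. Examples are the non-constant polynomials of
even degree with positive leading coefficient, among them the
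Fermi--Pasta--Ulam--Tsingou (FPUT) and double well potentials, and
$(1+r^2)^{\alpha/2}$ for any $\alpha>1$. The first two conditions are
weaker than the assumptions of \cite{LO}. The third is not assumed there;
it holds for every convex $V$.

Fix a tension $\bar\tau\in\bR$, a friction $\gamma>0$ and a smooth
temperature profile $T:[0,1]\to(0,\infty)$, with minimum $T_-$ and maximum
$T_+$. Write $\beta=1/T$, $T_i=T(i/n)$ and $\beta_i=1/T_i$. With
$V_i'=V'(r_i)$ for $i\le n$ and $V'_{n+1}=\bar\tau$, the dynamics in the
diffusive time scale is
\begin{equation}\label{eq:sde}
\begin{cases}
dr_i=n^2(p_i-p_{i-1})\,dt,\\
dp_i=n^2(V'_{i+1}-V'_i-\gamma p_i)\,dt+n\sqrt{2\gamma T_i}\,dw_i ,
\end{cases}
\end{equation}
where the $w_i$ are independent Wiener processes. We will see that there
is a unique stationary probability measure $\mu_n$.

We identify a vector $(a_i)_{i\le n}$ with the function equal to $a_i$ on
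$((i-1)/n,i/n]$. The scalar product and the norm of $L^2=L^2(0,1)$ are
$\la\cdot,\cdot\ra$ and $\|\cdot\|$. The macroscopic observable is the
displacement profile
\[
u_n=(q_i/n)_{i\le n}\in L^2 .
\]
It is the primitive of the empirical strain: if $G(x)=\int_x^1\psi$, then
$\la\psi,u_n\ra=\frac1n\sum_iG(\frac{i-1}n)r_i$.

\subsection{Local Gibbs measures}
The Gibbs potential and the free energy of one spring are
\[
\cG(\tau,\beta)=\log\int e^{-\beta(V(r)-\tau r)}dr,\qquad
\cF(r,\beta)=\sup_\tau\{\tau r-\beta^{-1}\cG(\tau,\beta)\}.
\]
The mean length $\mathfrak r(\cdot,\beta)=\beta^{-1}\partial_\tau\cG$ and
the tension $\bm\tau(\cdot,\beta)=\partial_r\cF$ are mutually inverse
increasing diffeomorphisms of $\bR$. Set
$\bar r(x)=\mathfrak r(\bar\tau,\beta(x))$, $\bar u(x)=\int_0^x\bar r$ and
\[
f(x,r)=\cF(r,\beta(x))-\cF(\bar r(x),\beta(x))-\bar\tau\,(r-\bar r(x))\ge0 .
\]
The function $f$ is smooth, $\partial_r^2f>0$, and $f(x,r)/|r|\to\infty$
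uniformly in $x$. For $u$ absolutely continuous with $u(0)=0$ define
\begin{equation}
F(u)=\int_0^1f(x,u'(x))\,dx,\qquad W_0(u)=\int_0^1\beta(x)f(x,u'(x))\,dx ,
\end{equation}
and put $F=W_0=+\infty$ on the rest of $L^2$. The functional $W_0$ is the
rate function of $u_n$ under the local Gibbs measure
\[
d\nu_n\propto\prod_{i=1}^n e^{-\beta_i(p_i^2/2+V(r_i)-\bar\tau r_i)}dr_i\,dp_i .
\]
The excess tension of a profile is
\[
\sigma[u](x)=\partial_rf(x,u'(x))=\bm\tau(u'(x),\beta(x))-\bar\tau .
\]
We call $u$ \emph{regular} if $F(u)<\infty$, $\sigma[u]\in H^1(0,1)$ and
$\sigma[u](1)=0$. A regular profile is of class $C^1$.

\subsection{Large deviations}
Let $J$ be a time interval. Suppose that $v\in H^1_{\rm loc}(J;L^2)$ is
regular at almost every time, and that
\begin{equation}\label{eq:forced}
\gamma\,\partial_tv=\partial_x\sigma[v]+g,\qquad g\in L^2(J\times[0,1]).
\end{equation}
The action of $v$ is then
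\begin{equation}
I_J(v)=\int_J\int_0^1\frac{g^2}{4\gamma T}\,dx\,dt .
\end{equation}
For any other path $I_J(v)=+\infty$. When $g=0$, the strain
$\partial_xv$ solves the hydrodynamic equation of \cite{LO}.

All large deviation principles below have speed $n$. A rate function is
\emph{good} if its sublevel sets are compact.

\begin{thm}\label{thm:dyn}
Fix $t_*>0$. Start \eqref{eq:sde} from deterministic configurations such
that $\cH\le K_0n$ and $u_n\to u_0$ in $L^2$. Then $u_n(\cdot)$ satisfies
the large deviation principle in $C([0,t_*];L^2)$, with the good rate
function equal to $I_{[0,t_*]}(v)$ if $v(0)=u_0$ and to $+\infty$ otherwise.
\end{thm}

Call a path on $(-\infty,0]$ \emph{admissible} if it has finite action and
$F(v(t))\to0$ as $t\to-\infty$. The quasi-potential is
\begin{equation}
W(u)=\inf\{I_{(-\infty,0]}(v):\ v\text{ admissible},\ v(0)=u\}.
\end{equation}
A change of time shows that it does not depend on $\gamma$. Its Legendre
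transform is the \emph{pressure}
\begin{equation}\label{eq:Lambda}
\Lambda(\psi)=\sup_u\{\la\psi,u\ra-W(u)\},\qquad\psi\in L^2 .
\end{equation}

\begin{thm}\label{thm:stat}
Under $\mu_n$ the profile $u_n$ satisfies the large deviation principle in
$L^2$ with the good rate function $W$. For every $\psi\in L^2$,
\begin{equation}\label{eq:pressure}
\lim_{n\to\infty}\frac1n\log\int e^{n\la\psi,u_n\ra}d\mu_n=\Lambda(\psi)<\infty .
\end{equation}
\end{thm}

We say that $W$ is \emph{local} if there is a Borel function $w$ such that
$W(u)=\int_0^1w(x,u'(x))dx$ whenever $F(u)<\infty$. Put
$\ell(u)=\la\beta^2,u-\bar u\ra$.

\begin{thm}\label{thm:nonlocal}
The quasi-potential has the following properties.
\begin{enumerate}[i)]
\item $F/T_+\le W\le F/T_-$. The difference $R=W_0-W$ is continuous, for
the $L^2$ norm, on each set $\{F\le K\}$.
\item $W$ is local if and only if $T$ is constant, and then $W=W_0$.
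\item If $T'(0)>0$ and $T''\ge0$, then $W\le W_0$. If $T'(0)<0$ and
$T''\le0$, then $W\ge W_0$. In both cases the inequality is strict at every
$u$ with $F(u)<\infty$ and $\ell(u)\neq0$.
\end{enumerate}
\end{thm}

Part ii) disproves the conjecture of \cite{LO}. A formula for $R$ is given
in Proposition \ref{prop:R}, and the long range part of the second variation
of $\Lambda$ is computed in Proposition \ref{prop:second}.

\begin{thm}\label{thm:transition}
Assume that $T'(0)>0$, $T''\ge0$, and that $V(r)/r^2$ tends either to
$+\infty$ or to $0$ as $|r|\to\infty$. Then $W$ is not convex. There is
$\psi\in L^2$ at which $\Lambda$ is not G\^ateaux differentiable, and for
which the supremum in \eqref{eq:Lambda} is attained at two or more
profiles.
\end{thm}

This applies to every quartic FPUT potential, at any tension, with
$T(x)=T_0+\delta x$ and any $\delta>0$. For $\delta=0$ the pressure is
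$\int_0^1[\cG(\bar\tau+TG(x),\beta)-\cG(\bar\tau,\beta)]dx$, with
$G(x)=\int_x^1\psi$, and it is smooth. The proof does not locate the field
$\psi$, which may be large.

\subsection{Conventions}
Replacing $V$ by $V-\bar\tau r+\text{const}$ preserves \eqref{eq:V} and $f$,
and makes $\bar\tau=0$ and $V\ge0$. The process
$(r(t/\gamma),\gamma^{-1}p(t/\gamma))$ then solves \eqref{eq:sde} with
friction $1$, potential $V/\gamma^2$ and temperature $T/\gamma^2$, and the
action transforms accordingly. So in all the proofs we take
\[
\bar\tau=0,\qquad V\ge0,\qquad\gamma=1 .
\]
Constants $c,C$ may change from line to line and never depend on $n$.

\section{The non-equilibrium free energy}\label{sec:free}

In this section we prove Theorems \ref{thm:nonlocal} and
\ref{thm:transition}. The arguments are macroscopic. Theorem
\ref{thm:stat} is used only in the last paragraph.

\subsection{The macroscopic equation}
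For $b\in\{1,\beta,\beta^2\}$ let $F_b(u)=\int_0^1b\,f(x,u')dx$, with the
same domain as $F$. These functionals are comparable to each other, and they
vanish only at $\bar u$. Since $f$ is convex and superlinear, they are
convex and have compact sublevel sets in $L^2$. In particular $F(u)\to0$
implies $u\to\bar u$.

The subdifferential of $F_b$ in $L^2$ is $\{-(b\sigma[u])'\}$ if $u$ is
regular, and it is empty otherwise. Indeed, let $\xi\in\partial F_b(u)$.
Perturbing $u'$ by bounded functions supported in $\{|u'|\le k\}$, for all
$k$, gives $b\sigma[u](x)=\int_x^1\xi$ almost everywhere. The converse
follows from convexity and integration by parts.

We use two classical facts about a convex lower semicontinuous functional
$\Phi\ge0$ on a Hilbert space \cite[Theorem 3.6 and Lemma 3.3]{Br}. First,
if $\Phi(u)<\infty$ and $g$ is square integrable in time, then
$\dot v+\partial\Phi(v)\ni g$, $v(0)=u$, has a unique solution of class
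$H^1$ in time. Second, if $v$ is $H^1$ in time and
$\xi(t)\in\partial\Phi(v(t))$ is square integrable, then $\Phi(v(t))$ is
absolutely continuous with derivative $\la\xi,\dot v\ra$.

So for $F(u)<\infty$ equation \eqref{eq:forced} has a unique solution
$\cU(u,g)$ starting from $u$. By monotonicity, the $L^2$ distance between
two solutions with the same $g$ does not increase. Along a path of finite
action, writing $\sigma=\sigma[v]$,
\begin{equation}\label{eq:energy}
\int_s^t\|\partial_tv\mp\partial_x\sigma\|^2
=\int_s^t\big(\|\partial_tv\|^2+\|\partial_x\sigma\|^2\big)
\pm2\big[F(v(t))-F(v(s))\big].
\end{equation}
For regular $u$ we have $\|\sigma[u]\|_\infty\le\|\sigma[u]'\|$, and therefore
\begin{equation}\label{eq:small}
F(u)\le C\|\sigma[u]'\|^2\qquad\text{if }\|\sigma[u]'\|\le1 .
\end{equation}
From these two relations we get
\begin{equation}\label{eq:return}
F(v(0))\le K,\quad I_{[0,t]}(v)\le K\quad\Longrightarrow\quad
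\min_{s\le t}F(v(s))\le C_K/t .
\end{equation}
For admissible paths \eqref{eq:energy} gives
\begin{equation}\label{eq:adm}
\sup_{t\le0}F(v(t))+\int_{-\infty}^0\big(\|\partial_tv\|^2+\|\partial_x\sigma\|^2\big)
\le C\,I_{(-\infty,0]}(v).
\end{equation}

Subtracting the two identities \eqref{eq:energy} shows that an admissible
path has $4F(v(0))\le\int\|g\|^2$. Hence $W\ge F/T_+$. The time reversal of
$\cU(u,0)$ is admissible and has $\int\|g\|^2=4F(u)$. Hence $W\le F/T_-$.
In particular $|R|\le CF$.

\subsection{The non-local correction}
For a regular profile put $m=\beta\sigma[u]$ and
\begin{equation}\label{eq:Q}
Q(u)=-\int_0^1T'\,m\,m'\,dx=\frac12T'(0)\,m(0)^2+\frac12\int_0^1T''m^2dx .
\end{equation}
For $g\in L^2(\bR_+\times[0,1])$ and $F(u)<\infty$ consider the equation
\begin{equation}\label{eq:adj}
\partial_tv=T^2\partial_x(\beta^2\sigma[v])+g=T\partial_xm-T'm+g,
\qquad v(0)=u .
\end{equation}
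This is the forced gradient flow of $F_{\beta^2}$ in $L^2(\beta^2dx)$, so it
has a unique solution. Since $\sigma(1)=0$, the norms
$\|\partial_x(b\sigma)\|$ are comparable for our three weights $b$. The
chain rule and monotonicity then give
\begin{gather}
\sup_{t\ge0}F(v(t))+\int_0^\infty\|\partial_x\sigma\|^2
\le C\Big(F(u)+\int_0^\infty\|g\|^2\Big),\label{eq:adjbound}\\
\|v(t)-\tilde v(t)\|\le C\Big(\|u-\tilde u\|+\int_0^t\|g-\tilde g\|\Big),
\label{eq:adjcontr}
\end{gather}
where $\tilde v$ is the solution with data $(\tilde u,\tilde g)$.

\begin{prop}\label{prop:R}
If $F(u)<\infty$, then, with $v$ the solution of \eqref{eq:adj},
\begin{equation}\label{eq:R}
R(u)=\sup_g\int_0^\infty\Big(Q(v(t))-\frac14\la\beta g(t),g(t)\ra\Big)dt .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:adjbound} and \eqref{eq:small}, $F(v(t_j))\to0$ for some
$t_j\to\infty$. Applying \eqref{eq:adjbound} from time $t_j$ on, we get
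$F(v(t))\to0$. So $t\mapsto v(-t)$ is admissible. Conversely, by
\eqref{eq:adm}, every admissible path ending at $u$ arises in this way.
Since $\partial_x\sigma=T\partial_xm+T'm$, we have
$\partial_tv+\partial_x\sigma=2T\partial_xm+g$. The action of the reversed
path is therefore
\[
\int_0^\infty\!\!\int_0^1\Big(T(\partial_xm)^2+g\,\partial_xm+\frac{\beta g^2}4\Big).
\]
On the other hand, the chain rule for $W_0=F_\beta$ gives
\[
W_0(u)=\int_0^\infty\la\partial_xm,\partial_tv\ra
=\int_0^\infty\!\!\int_0^1\big(T(\partial_xm)^2+g\,\partial_xm\big)
+\int_0^\infty Q(v).
\]
Subtract and optimize over $g$.
\end{proof}

\begin{lem}\label{lem:ehrling}
For all $K,\ve>0$ there is $\delta>0$ with the following property. If
$u,\tilde u\in\{F\le K\}$ are regular and $\|u-\tilde u\|\le\delta$, their
excess tensions satisfy
\[
\|\sigma-\tilde\sigma\|_\infty\le\ve\,(1+\|\sigma'\|+\|\tilde\sigma'\|).
\]
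\end{lem}

\begin{proof}
Since $\sigma(1)=0$, we have
$\|\sigma\|_\infty\le M+|\{|\sigma|>M\}|^{1/2}\|\sigma'\|$ for every $M$. The
measure of $\{|\sigma|>M\}$ tends to $0$ as $M\to\infty$, uniformly on
$\{F\le K\}$. This proves the inequality when
$\|\sigma'\|+\|\tilde\sigma'\|$ exceeds some $N=N(K,\ve)$. The set
$\{\sigma:\sigma(1)=0,\ \|\sigma'\|\le N\}$ is compact in $C[0,1]$. On this
set the map $\sigma\mapsto u\in L^2$ is continuous and injective, so its
inverse is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal} i)]
Only the continuity of $R$ remains to be proved. Let
$F(u),F(\tilde u)\le K$ and $0<\eta<1$. Choose $g$ that achieves the
supremum \eqref{eq:R} for $u$ up to $\eta$. The corresponding admissible
path has action at most $K/T_-+1$, so $\int\|g\|^2\le C_K$ by \eqref{eq:adm}.

Let $v,\tilde v$ solve \eqref{eq:adj} from $u,\tilde u$ with this same $g$.
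By \eqref{eq:adjbound} and \eqref{eq:small} there is $t\le C_K/\eta$ at which
$F(v(t))+F(\tilde v(t))\le C\eta$. Splitting \eqref{eq:R} at time $t$, and
using $|R|\le CF$, we obtain
\[
R(u)-R(\tilde u)\le C\eta+\int_0^t|Q(v)-Q(\tilde v)| .
\]
By the last expression in \eqref{eq:Q},
$|Q(v)-Q(\tilde v)|\le C\|\sigma-\tilde\sigma\|_\infty
(\|\partial_x\sigma\|+\|\partial_x\tilde\sigma\|)$. Fix $\ve>0$. By Lemma
\ref{lem:ehrling}, \eqref{eq:adjbound} and \eqref{eq:adjcontr}, the integral
is at most $\ve C_K/\eta$ as soon as $\|u-\tilde u\|$ is smaller than a
constant depending on $K$ and $\ve$. Take $\ve=\eta^2$, and then exchange
$u$ and $\tilde u$.
\end{proof}

It follows that $W$ is good. Indeed, $\{W\le K\}$ is contained in the compact
set $\{F\le T_+K\}$, on which $W=W_0-R$ is lower semicontinuous.

\begin{proof}[Proof of Theorem \ref{thm:nonlocal} iii)]
Integrating \eqref{eq:adj} against $\beta^2$ gives
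\begin{equation}\label{eq:ell}
\ell(u)-\ell(v(t))=\int_0^t\big(\beta(0)\,m(s,0)-\la\beta^2,g(s)\ra\big)ds .
\end{equation}
In the first case take $g=0$ in \eqref{eq:R}. Then
\begin{equation}\label{eq:Rlower}
R(u)\ge\frac{T'(0)}2\int_0^tm(s,0)^2ds\ge\frac ct\,\big(\ell(u)-\ell(v(t))\big)^2
\qquad\text{for all }t>0 .
\end{equation}
Since $\ell(v(t))\to0$, the claim follows.

In the second case $Q\le0$, so $R\le0$. Suppose $\ell(u)\ne0$. Fix $t$ such
that the solution with $g=0$ has $|\ell(v(t))|\le|\ell(u)|/2$. For arbitrary
$g$, \eqref{eq:ell} and \eqref{eq:adjcontr} give
$|\ell(u)|\le C\int_0^t(|m(s,0)|+\|g(s)\|)ds$. Hence
$R(u)\le-c\,\ell(u)^2/t$.
\end{proof}

\subsection{Long range correlations}
Let $k(x)=\partial_r^2f(x,\bar r(x))$. Let $L\varphi=-(k\varphi')'$, with
the boundary conditions $\varphi(0)=\varphi'(1)=0$. This operator is
self-adjoint and has a spectral gap. Let $N\in H^1((0,1)^2)$ be the
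solution of
\begin{equation}\label{eq:N}
(L_x+L_y)N(x,y)=T'(x\wedge y).
\end{equation}
It is symmetric and vanishes on $\{x=0\}\cup\{y=0\}$. By interior elliptic
regularity it belongs to $H^2_{\rm loc}$.

\begin{prop}\label{prop:second}
Let $G\in C_c^\infty(0,1)$ and $\psi=-G'$. As $\ve\to0$,
\[
\Lambda(\ve\psi)=\ve\la\psi,\bar u\ra+\frac{\ve^2}2\Big[\int_0^1\frac Tk\,G^2
+\iint\partial_x\partial_yN(x,y)\,G(x)G(y)\,dx\,dy\Big]+O(|\ve|^3).
\]
\end{prop}

The first term in the bracket is the variance under the local Gibbs measure.

\begin{proof}
Put $\varphi_t=e^{-tL}\psi$. Then
$\|\varphi_t'\|_\infty\le C\|L\varphi_t\|\le Ce^{-ct}$. Along an admissible
path with force $g$,
\[
\frac d{dt}\la\varphi_{-t},v(t)-\bar u\ra=\la\varphi_{-t},g(t)\ra
+\int_0^1\varphi_{-t}'\,\big[k(\partial_xv-\bar r)-\sigma\big]dx .
\]
Considering separately $|r-\bar r|\le1$ and $|r-\bar r|>1$, we see that
$|k(r-\bar r)-\partial_rf|\le C((\partial_rf)^2+f)$. So \eqref{eq:adm} gives
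\[
\Big|\la\psi,v(0)-\bar u\ra-\int_{-\infty}^0\la\varphi_{-t},g(t)\ra dt\Big|
\le C\,I_{(-\infty,0]}(v).
\]
Therefore $\Lambda(\ve\psi)-\ve\la\psi,\bar u\ra$ lies between the two suprema
of
\[
\int_{-\infty}^0\int_0^1\Big(\ve\varphi_{-t}\,g-(1\pm C|\ve|)\frac{g^2}{4T}\Big)dx\,dt
\]
over the forces of admissible paths. These forces include all square
integrable $g$ with compact support in time. Both suprema are thus equal to
$\ve^2\int_0^\infty\la T\varphi_t,\varphi_t\ra dt+O(|\ve|^3)$.

Let $G_t(x)=\int_x^1\varphi_t$, so that $G_0=G$ and
$\partial_tG_t=-k\varphi_t'$. Integrating by parts,
\[
-\frac d{dt}\int_0^1\frac Tk\,G_t^2=2\int_0^1TG_t\varphi_t'
=2\la T\varphi_t,\varphi_t\ra-\iint T'(x\wedge y)\varphi_t(x)\varphi_t(y)\,dx\,dy .
\]
Integration in time gives
$2\int_0^\infty\la T\varphi_t,\varphi_t\ra dt=\int\frac Tk G^2+\iint N\,\psi\otimes\psi$,
which is the bracket in the statement.
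\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal} ii)]
If $T$ is constant, then $Q=0$, and $R=0$ by \eqref{eq:R}.

Conversely, suppose that $W$ is local. For a Borel set $E$, let $u^E$ be the
profile with derivative $u'$ on $E$ and $\bar r$ elsewhere. Since
$W(\bar u)=0$, we have $W(u)=W(u^E)+W(u^{E^c})$. Consequently the functional
\[
G\mapsto\sup_u\Big\{\int_0^1G\,(u'-\bar r)-W(u)\Big\}=\Lambda(-G')+\la G',\bar u\ra
\]
is additive on functions of $C_c^\infty(0,1)$ with disjoint supports. By
Proposition \ref{prop:second}, $\partial_x\partial_yN$ vanishes off the
diagonal. It is locally square integrable, so it vanishes on the whole
square. Thus $N(x,y)=N_1(x)+N_2(y)$, and the boundary conditions force
$N=0$. Then \eqref{eq:N} gives $T'=0$.
\end{proof}

\subsection{The phase transition}
We first compare the growth of $f$ with that of $V$. Jensen's inequality on
the interval $[r-\frac12,r+\frac12]$ gives
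$\cF(r,\beta)\le\int_{r-1/2}^{r+1/2}V$. Since $|V'|\le C(1+V)$, it follows that
\begin{equation}\label{eq:fV}
f(x,r)\le C(1+V(r)).
\end{equation}
If $V\ge Kr^2-C$, then $\beta^{-1}\cG\le\tau^2/(4K)+C'$, and so
$f\ge Kr^2-C''$. Hence, under either assumption of Theorem
\ref{thm:transition}, $f(x,r)/r^2$ has the same limit as $V(r)/r^2$,
uniformly in $x$.

\begin{proof}[Proof of Theorem \ref{thm:transition}]
The idea is to test convexity on finely laminated strains. The functional
$R$ sees only their average, while the curvature of $W_0$ can be evaluated at
a strain of our choice.

Suppose that $W$ is convex. Put $u_\lambda(x)=\bar u(x)+\lambda x$,
$R_\lambda=R(u_\lambda)$ and $h(b)=\int_0^1\beta(x) f(x,b)dx$. Let $\chi_j$ be
the indicator of $\bigcup_i[i/j,(i+\frac12)/j]$. For $\lambda,b\in\bR$ and
$s\in\{-1,0,1\}$, let $u^{j,s}$ be the profile with derivative
\[
\chi_j\,\big(2(\bar r+\lambda)-b\big)+(1-\chi_j)(b+2s).
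\]
It is affine in $s$. As $j\to\infty$ it converges to $u_{\lambda+s}$ in $L^2$,
and $F(u^{j,s})$ stays bounded. By Theorem \ref{thm:nonlocal} i) we can pass
to the limit in $W(u^{j,1})+W(u^{j,-1})\ge2W(u^{j,0})$. We obtain
\begin{equation}\label{eq:laminate}
R_{\lambda+1}+R_{\lambda-1}-2R_\lambda\le\tfrac12\big[h(b+2)+h(b-2)-2h(b)\big]
\qquad\text{for all }\lambda,b .
\end{equation}

Assume that $V(r)/r^2\to0$. Then $h(b)=o(b^2)$, so the infimum over $b$ of
the right hand side is $0$. Hence $R_1+R_{-1}\le2R_0=0$. This contradicts
Theorem \ref{thm:nonlocal} iii), because $\ell(u_{\pm1})\neq0$.

Assume that $V(r)/r^2\to\infty$. Taking $b=0$ in \eqref{eq:laminate} gives
$R_\lambda\le C\lambda^2$ for integers $\lambda\ge1$. Let $v$ solve
\eqref{eq:adj} from $u_\lambda$ with $g=0$. The function $F_{\beta^2}(v(t))$
is non-increasing, and by convexity
$\frac d{dt}\frac12\|\beta(v-\bar u)\|^2\le-F_{\beta^2}(v)$. Therefore
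$F(v(t))\le C\lambda^2/t$. Since $f$ is superquadratic,
$\|u-\bar u\|^2\le\ve F(u)+C_\ve$ for every $\ve>0$. So for each fixed $t>0$
we have $\ell(v(t))=o(\lambda)$ as $\lambda\to\infty$. Now \eqref{eq:Rlower}
gives $\liminf_\lambda R_\lambda/\lambda^2\ge c/t$, with $c$ independent of
$t$. For small $t$ this is a contradiction. Thus $W$ is not convex in either
case.

A sequence that satisfies the large deviation principle with a good rate
function on a Polish space is exponentially tight. If in addition the limit
\eqref{eq:pressure} is finite and G\^ateaux differentiable everywhere, then
the rate function is convex \cite[Exercise 4.1.10 and Corollary 4.6.14]{DZ}.
By Theorem \ref{thm:stat}, $\Lambda$ must then fail to be differentiable at
some $\psi$. Since $W$ is good and superlinear, the maximizers in
\eqref{eq:Lambda} exist, and they stay in a compact set when the field is
bounded. If the maximizer at $\psi$ were unique, the maximizers at nearby
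fields would converge to it, and $\Lambda$ would be differentiable at $\psi$.
\end{proof}

\section{Virial bounds and time reversal}\label{sec:bounds}

In this section we prove the estimates on the uncontrolled dynamics. They
hold up to events of exponentially small probability, so that they will
survive a change of measure with entropy of order $n$.

\subsection{The virial identity}
Put $z_i=(q_i+p_i)/n$, $B_i=\sqrt{2T_i}\,w_i$ and $b_i=V'_{i+1}-V'_i$. Then
\begin{equation}\label{eq:z}
dz=nb\,dt+dB,\qquad
d\cH=n^2\sum_i(T_i-p_i^2)\,dt+n\sum_ip_i\,dB_i .
\end{equation}
Define
\begin{gather*}
Y=\frac12\|z\|^2+\frac1{n^3}\sum_iV(r_i),\qquad X=Y+\frac{\cH}{n^3},\\
D=\frac1n\sum_i\big(p_i^2+V(r_i)+|r_iV_i'|\big).
\end{gather*}
Summation by parts gives $\la z,nb\ra=-\frac1n\sum_iV_i'(r_i+p_i-p_{i-1})$. The
velocities cancel against the derivative of the potential energy, and we find
\begin{equation}\label{eq:virial}
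dY=\frac1n\sum_i(T_i-r_iV_i')\,dt+\la z,dB\ra .
\end{equation}
The martingale part of $X$ is $\int\la z+p/n,dB\ra$. Let $\cL_n$ be the
generator of \eqref{eq:sde}. By the last condition in \eqref{eq:V},
\begin{equation}\label{eq:X}
\cL_nX\le C_0-c_0D,\qquad d[X]\le\frac{8T_+}nX\,dt ,
\end{equation}
where $[X]$ denotes the quadratic variation. Moreover $\cH\le nD$ and
$\|u_n\|\le3\sqrt X$. Since $V$ is superlinear and
$\|u_n\|\le\frac1n\sum_i|r_i|$, for every $\ve>0$ we also have
\begin{equation}\label{eq:XD}
\sqrt{1+X}\le\ve D+C_\ve .
\end{equation}

We will compare \eqref{eq:sde} with the \emph{free dynamics}, in which the
forces $b_i$ are removed. Neither process explodes; for \eqref{eq:sde} this
follows from \eqref{eq:X}. So on a bounded time interval their laws from a
given configuration are equivalent, with Girsanov density
\begin{equation}\label{eq:girsanov}
\exp\sum_i\beta_i\Big(\frac12\int b_i\,dp_i+\frac{n^2}2\int b_ip_i\,dt
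-\frac{n^2}4\int b_i^2\,dt\Big).
\end{equation}

\begin{lem}\label{lem:ness}
There is a unique stationary probability measure $\mu_n$. For every $a>0$,
$\int e^{na\sqrt{1+X}}d\mu_n\le e^{C_an}$.
\end{lem}

\begin{proof}
Let $y=\sqrt{1+X}$ and $U=e^{nay}$. By \eqref{eq:X},
\[
\cL_nU\le naU\Big[\frac{C_0-c_0D}{2y}+aT_+\Big].
\]
The bracket is bounded above. By \eqref{eq:XD} it is at most $-1$ when $y$
exceeds a constant $y_a$. Thus $\cL_nU\le na(-U+C_ae^{nay_a})$. Since $U$ has
compact sublevel sets, this gives the existence of $\mu_n$ and the moment
bound. The free transition laws are non-degenerate Gaussians. Hence all
transition laws of \eqref{eq:sde} are equivalent to Lebesgue measure, which
gives uniqueness.
\end{proof}

For $K\ge1$ let $\cE_K$ be the event
\[
\sup_{t\le t_*}X(t)+\int_0^{t_*}D(t)\,dt\le K,\qquad
\sup_{t\le t_*}\cH(t)\le(K+2T_++1)\,n^2 .
\]

\begin{lem}\label{lem:good}
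There are $c,C>0$, depending on $t_*$, such that from any initial
configuration
\begin{equation}\label{eq:good}
\bP\Big(\sup_{t\le t_*}X+\int_0^{t_*}D\,dt>K\Big)\le e^{-n(cK-C-CX(0))}.
\end{equation}
If $\cH(0)\le K_0n$, then
$\lim_{K\to\infty}\limsup_n\frac1n\log\bP(\cE_K^c)=-\infty$.
\end{lem}

\begin{proof}
Let $a(t)=e^{-t}/(4T_+)$. By \eqref{eq:X}, the process
\[
\exp\Big(n\,a(t)X(t)+n\int_0^ta(s)\,(c_0D(s)-C_0)\,ds\Big)
\]
is a supermartingale. The maximal inequality gives \eqref{eq:good}.

By \eqref{eq:z}, $\exp((\cH(t)-T_+n^3t)/T_+)$ is also a supermartingale. So
for any stopping time $\zeta$ and any $y>0$,
\begin{equation}\label{eq:Hinc}
\bP\big(\cH(t)\ge\cH(\zeta)+T_+n^3(t-\zeta)+y\text{ for some }t\ge\zeta\big)
\le e^{-y/T_+}.
\end{equation}
Assume $\cH(0)\le K_0n$, so that $X(0)$ is bounded. Let $\zeta_j$ be the
first time $t\ge j/n$ at which $\cH\le Kn^2$. For large $n$ we have
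$\zeta_0=0$. If $\int_0^{t_*}D\le K$, then $\zeta_j\le(j+1)/n$ whenever
$(j+1)/n\le t_*$. Hence every $t\le t_*$ belongs to some interval
$[\zeta_j,\zeta_j+2/n]$. Apply \eqref{eq:Hinc} with $y=n^2$ to these $O(n)$
stopping times.
\end{proof}

\subsection{A superexponential estimate}
Let $\Omega=(\bR^2)^{\mathbb Z}$, with shifts $\theta_i$. We extend the
configuration $\omega(t)$ of the chain by zeros. A \emph{local test function}
is a smooth compactly supported function $\phi$ of $(r_j,p_j)_{|j|\le l}$,
for some $l$. On such functions define
\[
\cA=\sum_j\big[(p_j-p_{j-1})\partial_{r_j}+(V'(r_{j+1})-V'(r_j))\partial_{p_j}\big],
\qquad
\cS_x=\sum_j\big[T(x)\partial_{p_j}^2-p_j\partial_{p_j}\big].
\]
The space-time empirical field is the measure
\[
\Pi_n=\int_0^{t_*}\frac1n\sum_{i=1}^n\delta_{(t,\,i/n,\,\theta_i\omega(t))}\,dt
\]
on $[0,t_*]\times[0,1]\times\Omega$. For
$G\in C_c^\infty((0,t_*)\times(0,1))$ and a local test function $\phi$, set
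\[
Z_n^\pm=Z_n^\pm(G,\phi)=\int G(t,x)\,(\pm\cA+\cS_x)\phi\;d\Pi_n .
\]

\begin{prop}\label{prop:super}
If the initial configurations satisfy $\cH\le K_0n$, then for all $K$ and
$\delta>0$, and for both signs,
\[
\lim_{n\to\infty}\frac1n\log\bP\big(\cE_K\cap\{|Z_n^\pm|>\delta\}\big)=-\infty .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the forward dynamics.} Apply It\^o's formula to
$\frac1n\sum_iG(t,i/n)\phi(\theta_i\omega(t))$, which vanishes at both ends of
the time interval. Its derivatives in the $p_j$ are $O(1/n)$, so its
martingale part $M$ has quadratic variation at most $Cn$. Dividing by $n^2$
gives $Z_n^+=-n^{-2}M(t_*)+O(1/n)$, where the error is bounded uniformly in
the path. Therefore, for large $n$ and for \emph{any} initial law,
\begin{equation}\label{eq:forward}
\bP(|Z_n^+|>\delta)\le2e^{-c\delta^2n^3}.
\end{equation}

\emph{Step 2: time reversal.} Let $J=[n^{-2},t_*]$. For large $n$ its interior
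contains the time support of $G$. Let $\bP_\nu$ be the law on $J$ of the chain
with distribution $\nu_n$ at time $n^{-2}$, and define
\[
(\Theta\omega)(t)=(r,-p)(t_*+n^{-2}-t).
\]
Let $\mathbb M$ be the $\sigma$-finite law of the free dynamics on $J$, with
initial measure $\prod_i e^{-\beta_ip_i^2/2}dq_idp_i$. The stationary
Ornstein--Uhlenbeck process is reversible and symmetric, and Lebesgue measure
is translation invariant. So $\mathbb M$ is invariant under $\Theta$.

The density $\varrho=d\bP_\nu/d\mathbb M$ is a constant times
$\exp(-\sum_i\beta_iV(r_i(n^{-2})))$ times \eqref{eq:girsanov}. Since $b_i$ is
$C^1$ in time, $\int b_i\,dp_i$ is a Riemann--Stieltjes integral, and it is
invariant under $\Theta$. The second integral in \eqref{eq:girsanov} changes
sign, and the third is invariant. Consequently
\begin{align*}
\log\frac{\varrho\circ\Theta}\varrho
&=-n^2\int_J\sum_i\beta_i\big[V_i'(p_i-p_{i-1})+b_ip_i\big]dt\\
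&=n^2\int_J\sum_{i<n}(\beta_{i+1}-\beta_i)\,p_iV'_{i+1}\,dt .
\end{align*}
The event $E=\{\sup_J\cH\le(K+2T_++1)n^2,\ \int_J\cH\le Kn\}$ contains $\cE_K$
and is invariant under $\Theta$. By \eqref{eq:V}, $|V'|\le\ve V+C_\ve$ for every
$\ve>0$, and so
\[
\sum_i|p_iV'_{i+1}|\le\ve\sqrt{2\cH}\,\cH+C_\ve(n+\cH).
\]
Since $|\beta_{i+1}-\beta_i|\le C/n$, on $E$ we get
\[
\Big|\log\frac{\varrho\circ\Theta}\varrho\Big|\le C_K\,\ve n^3+C_{K,\ve}\,n^2 .
\]
As $\ve$ is arbitrary, the left hand side is $o(n^3)$, uniformly on $E$.

Reversing the velocities changes the sign of $\cA$ and preserves $\cS_x$. So
$Z_n^-(G,\phi)\circ\Theta=Z_n^+(\tilde G,\tilde\phi)$, where
$\tilde G(t,x)=G(t_*+n^{-2}-t,x)$ and $\tilde\phi(r,p)=\phi(r,-p)$. The
constant in \eqref{eq:forward} is not affected by the shift in time. Hence, for
large $n$,
\begin{equation}\label{eq:backward}
\bP_\nu\big(E\cap\{|Z_n^-|>\delta\}\big)
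\le e^{o(n^3)}\,\bP_\nu\big(|Z_n^+(\tilde G,\tilde\phi)|>\delta\big)\le e^{-c'n^3}.
\end{equation}

\emph{Step 3: deterministic initial data.} Let
$E_0=\{\sup_{t\le n^{-2}}\cH<n^{5/4}\}$. By \eqref{eq:Hinc},
$\bP(E_0^c)\le e^{-cn^{5/4}}$ for large $n$. As long as $\cH\le n^{5/4}$ we
have $\sum_ib_i^2\le C(n+\cH^2)\le Cn^{5/2}$. So the density
\eqref{eq:girsanov} on $[0,n^{-2}]$, stopped when $\cH$ reaches $n^{5/4}$, has
second moment at most $e^{Cn^{5/2}}$ under the free dynamics.

At time $n^{-2}$ the free dynamics has a Gaussian density bounded by $C^n$,
whatever the starting point. On $\{\cH\le n^{5/4}\}$ the density of $\nu_n$ is
at least $e^{-Cn^{5/4}}$. By the Schwarz inequality, for every measurable
$0\le h\le1$,
\[
\bE\big[h(\omega(n^{-2}));E_0\big]\le e^{Cn^{5/2}}\Big(\int h\,d\nu_n\Big)^{1/2}.
\]
Let $h(\omega)$ be the probability of $E\cap\{|Z_n^-|>\delta\}$ for the chain
started from $\omega$ at time $n^{-2}$. The Markov property and
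\eqref{eq:backward} conclude the proof.
\end{proof}

\section{Limit points of the controlled dynamics}\label{sec:limit}

We begin with a remark on the initial data. Suppose that $\cH\le K_0n$. By
\eqref{eq:fV}, the piecewise linear interpolation of the $q_i/n$ has
$F\le C(1+K_0)$. Its distance from $u_n$ is at most $\max_i|r_i|/n$, which
tends to $0$ because $V$ is superlinear. Hence
\begin{equation}\label{eq:initial}
(u_n)\text{ is precompact in }L^2,\text{ and its limit points satisfy }
F\le C(1+K_0).
\end{equation}

A \emph{control} is a progressively measurable process $h$ with values in
$\bR^n$, such that the random variable $\int_0^{t_*}\|h\|^2dt$ is bounded. The
controlled chain is obtained by replacing $dw_i$ with $dw_i+h_idt$ in
\eqref{eq:sde}. We put $g_n=(\sqrt{2T_i}\,h_i)_{i\le n}$.

\begin{prop}\label{prop:control}
Take initial configurations as in Theorem \ref{thm:dyn}, and controls with
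$\sup_n\bE\int_0^{t_*}\|h\|^2dt<\infty$. Then for the controlled chain
\[
\sup_{t\le t_*}\|u_n(t)-\cU(u_0,g_n)(t)\|\longrightarrow0
\qquad\text{in probability.}
\]
\end{prop}

We will compare both paths with the same approximate solution. Let $f^*$ be
the Legendre transform of $f$ in $r$, and let
$e(x,\rho,a)=f(x,\rho)+f^*(x,a)-\rho a\ge0$. Adding the inequalities
$f(x,\rho)\ge f(x,r)+\partial_rf(x,r)(\rho-r)$ and $f^*(x,a)\ge ar-f(x,r)$, we
get
\begin{equation}\label{eq:fenchel}
(\partial_rf(x,r)-a)(r-\rho)\ge-e(x,\rho,a)\qquad\text{for all }r,\rho,a .
\end{equation}
A \emph{test pair} consists of two maps $v,a:[0,t_*]\to C^1[0,1]$ such that $v$
is continuous and piecewise affine in time, $a$ is piecewise constant in time,
and $v(t,0)=a(t,1)=0$. We write $\hat g=\partial_tv-\partial_xa$ and
$\Delta=\iint e(x,\partial_xv,a)\,dx\,dt$. The \emph{error} of the pair,
relative to the data $(u_0,g)$, is
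\[
\mathrm{Err}(v,a)=\|u_0-v(0)\|+\sqrt{2\Delta}+2\int_0^{t_*}\|g-\hat g\|\,dt .
\]

\begin{proof}[Proof of Proposition \ref{prop:control}]
\emph{Step 1: reduction to single trajectories.} For the controlled chain,
\eqref{eq:z} and \eqref{eq:virial} become
\begin{equation}\label{eq:controlled}
\begin{split}
dz&=(nb+g_n)\,dt+dB,\\
dY&=\Big[\frac1n\sum_i(T_i-r_iV'_i)+\la z,g_n\ra\Big]dt+dM,
\qquad M=\int\la z,dB\ra .
\end{split}
\end{equation}
By Doob's inequality, $\bE\sup_t\|B\|^2\le C$, and
$\bE\sup_t\la B,\psi\ra^2\le C\|\psi\|^2/n$ for $\psi\in L^2$. The martingale
$M$, stopped when $X$ exceeds $K$, has variance at most $CK/n$.

The law $\mathbb Q$ of the controlled chain has relative entropy at most $Cn$
with respect to the law $\bP$ of the uncontrolled one. Hence
$\mathbb Q(E)\le(\log2+Cn)/\log(1/\bP(E))$ for every event $E$. By Lemma
\ref{lem:good}, $\limsup_n\mathbb Q(\cE_K^c)\to0$ as $K\to\infty$. By
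Proposition \ref{prop:super}, $1_{\cE_K}Z_n^\pm\to0$ in $\mathbb Q$-probability.

Suppose that the proposition is false. Fix a countable dense set of $\psi$ in
$L^2$. Fix also a countable set of pairs $(G,\phi)$ that approximates every such
pair in $C^2$, with supports in a common compact set. By the above bounds and a
diagonal argument, there are $K,\delta>0$, a subsequence, and one realization for
each $n$, with the following properties:
\begin{enumerate}[(a)]
\item the integrated equations \eqref{eq:controlled} hold, $\cE_K$ occurs,
$\int\|g_n\|^2\le K$ and $\sup_t\|B\|\le K$;
\item $\sup_t|M|$, $\sup_t|\la B,\psi\ra|$ and $Z_n^\pm(G,\phi)$ tend to $0$,
for all the chosen test functions;
\item $\sup_t\|u_n(t)-\cU(u_0,g_n)(t)\|>\delta$.
\end{enumerate}
The rest of the proof is deterministic, and we pass to further subsequences
freely. We may assume that $g_n$ converges weakly to some $g$. On $\cE_K$ we have
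$\sup_t\|z-u_n\|^2\le2n^{-3}\sup_t\cH\to0$. By (a) and (b),
$\sup_t|\la B,\psi\ra|\to0$ for every $\psi\in L^2$.

\emph{Step 2: compactness.} Let $\psi\in C_c^\infty(0,1)$. Summation by parts
gives $|\la nb,\psi\ra|\le C_\psi(1+D)$. So $\la z-B,\psi\ra$ is bounded and has
bounded variation in time, uniformly in $n$. It follows that $\la u_n,\psi\ra$ is
precompact in $L^2(0,t_*)$.

Let $P_j$ be finite rank orthogonal projections, with ranges in
$C_c^\infty(0,1)$, that increase to the identity. The norm of $u_n(t)$ in
$BV(0,1)$ is at most $C(1+D(t))$, and bounded sets of $BV$ are precompact in
$L^2$. Thus $\|(1-P_j)u_n(t)\|\le\ve_j(1+D(t))$, with $\ve_j\to0$. Since
$\sup_t\|u_n(t)\|\le3\sqrt K$, we get $\int\|(1-P_j)u_n\|^2dt\le C_K\ve_j$. So we
may assume that $u_n$ converges strongly in $L^2([0,t_*]\times[0,1])$ to some $u$.

\emph{Step 3: local equilibrium.} The bound $\int D\,dt\le K$ makes $(\Pi_n)$
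tight. We may assume that it converges to $dt\,dx\,\mu_{t,x}(d\omega)$. For almost
every $(t,x)$ the probability measure $\mu_{t,x}$ is shift invariant, and by
Fatou's lemma it integrates $p_0^2+V(r_0)+|r_0V'(r_0)|$. The functions $\cA\phi$
and $\cS_x\phi$ are bounded by $C(1+|p_{-l-1}|+|V'(r_{l+1})|)$, so they are
uniformly integrable under $\Pi_n$. Using both signs in (b), we conclude that for
almost every $(t,x)$
\[
\mu_{t,x}(\cA\phi)=\mu_{t,x}(\cS_x\phi)=0
\qquad\text{for all local test functions }\phi .
\]

Fix a test pair and define
\[
\Gamma_n(t)=\frac1n\sum_i\Big[\big(V_i'-a(t,\tfrac in)\big)
\big(r_i-\partial_xv(t,\tfrac in)\big)-T_i\Big].
\]
By \eqref{eq:V}, $V'(r)\to\pm\infty$ as $r\to\pm\infty$, so the summands are
bounded below. Lower semicontinuity and Lemma \ref{lem:gibbs} give
$\liminf_n\int_0^t\Gamma_n\ge-\Delta$ for each $t$. Since $\Gamma_n\ge-C$, this
holds uniformly in $t$:
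\begin{equation}\label{eq:Gamma}
\liminf_{n\to\infty}\ \inf_{t\le t_*}\int_0^t\Gamma_n(s)\,ds\ge-\Delta .
\end{equation}

\emph{Step 4: comparison.} Put $v_i=v(t,i/n)$, $\rho_i=n(v_i-v_{i-1})$ and
$a_i=a(t,(i-1)/n)$, so that $v_0=a_{n+1}=0$. Write $v^n=(v_i)_{i\le n}$ and
\[
Y^v=Y-\la z,v^n\ra+\tfrac12\|v^n\|^2=\tfrac12\|z-v^n\|^2+n^{-3}\sum_iV(r_i).
\]
From \eqref{eq:controlled} and $\la nb,v^n\ra=-\frac1n\sum_iV_i'\rho_i$ we get
\[
dY^v=-\frac1n\sum_i\big[V'_i(r_i-\rho_i)-T_i\big]dt
+\la z-v^n,g_n-\partial_tv^n\ra dt+dM-\la v^n,dB\ra .
\]
The last two terms are $o(1)$, uniformly in time. For the last one, integrate by
parts in time and use Step 1. A summation by parts gives
\[
\frac1n\sum_ia_i(r_i-\rho_i)=-\sum_i(a_{i+1}-a_i)\Big(\frac{q_i}n-v_i\Big)
=-\la\partial_xa,u_n-v\ra+o(1).
\]
Replacing $a_i$ and $\rho_i$ by $a(t,i/n)$ and $\partial_xv(t,i/n)$ in
$\frac1n\sum_i(V_i'-a_i)(r_i-\rho_i)$ costs $o(1)(1+D)$. Therefore, uniformly in
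$t\le t_*$,
\[
\tfrac12\|u_n(t)-v(t)\|^2\le\tfrac12\|u_0-v(0)\|^2-\int_0^t\Gamma_n
+\int_0^t\la u_n-v,g_n-\hat g\ra+o(1).
\]
By Step 2 the last integral converges to $\int_0^t\la u-v,g-\hat g\ra$. The
convergence is uniform in $t$, by equicontinuity. Let
$\xi=\limsup_n\sup_t\|u_n(t)-v(t)\|$, which is finite. Then
$\|u(t)-v(t)\|\le\xi$ for almost every $t$, and \eqref{eq:Gamma} gives
\begin{equation}\label{eq:xi}
\tfrac12\xi^2\le\tfrac12\|u_0-v(0)\|^2+\Delta+\xi\int_0^{t_*}\|g-\hat g\|\,dt .
\end{equation}
Hence $\xi\le\mathrm{Err}(v,a)$. By Lemma \ref{lem:approx}, the path $\cU(u_0,g)$
is also within $\mathrm{Err}(v,a)$ of $v$, and this error can be made arbitrarily
small. So $u_n\to\cU(u_0,g)$ uniformly in time. By the same lemma
$\cU(u_0,g_n)\to\cU(u_0,g)$. This contradicts (c).
\end{proof}

\section{Proof of the large deviation principles}\label{sec:ldp}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
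By \eqref{eq:initial}, $F(u_0)<\infty$. The paths of finite action that start
from $u_0$ are exactly the $\cU(u_0,g)$. By Lemma \ref{lem:approx} i) the rate
function is good.

Let $\Psi$ be bounded and Lipschitz on $C([0,t_*];L^2)$. The formula of Bou\'e
and Dupuis \cite{BD} states that
\[
-\frac1n\log\bE\,e^{-n\Psi(u_n)}
=\inf_h\bE\Big[\frac12\int_0^{t_*}\|h\|^2dt+\Psi(u_n^h)\Big],
\]
where the infimum is over controls and $u_n^h$ is the controlled profile. Since
$\Psi$ is bounded, only controls of uniformly bounded expected cost matter.
Moreover
\[
\frac12\int_0^{t_*}\|h\|^2dt=(1+O(1/n))\,I_{[0,t_*]}(\cU(u_0,g_n)).
\]
By Proposition \ref{prop:control} we may replace $\Psi(u_n^h)$ by
$\Psi(\cU(u_0,g_n))$. So the lower limit is at least
$\inf\{I_{[0,t_*]}(v)+\Psi(v):v(0)=u_0\}$. For the upper limit, fix $g$ and use
the deterministic control for which $g_n$ is the average of $g$ over each cell.
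We have proved the Laplace principle for bounded Lipschitz functions, with a good
rate function. This is equivalent to the large deviation principle
\cite[Section 1.2]{DE}.
\end{proof}

The same proof works along any subsequence. Together with \eqref{eq:initial},
this makes the bounds uniform over the initial configurations with $\cH\le Kn$.
We write $K'=C(1+K)$ for the bound on $F$ given by \eqref{eq:initial}.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
We saw in Section \ref{sec:free} that $W$ is good. Run the chain in its
stationary state. Lemma \ref{lem:ness} and \eqref{eq:good} give
\begin{equation}\label{eq:cK}
\limsup_n\frac1n\log\bP_{\mu_n}\Big(\int_0^1\cH\,dt>Kn\Big)\le-c(K),
\qquad\lim_{K\to\infty}c(K)=\infty .
\end{equation}

\emph{Upper bound.} Let $\cC\subset L^2$ be closed, and let $t>2$. Outside the
event in \eqref{eq:cK}, the chain enters $\{\cH\le Kn\}$ by time $1$. By
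stationarity and the strong Markov property,
\begin{multline*}
\mu_n(u_n\in\cC)\le\bP_{\mu_n}\Big(\int_0^1\cH\,dt>Kn\Big)\\
+\sup_{\cH(\omega)\le Kn}\bP_\omega\big(u_n(s)\in\cC\text{ for some }s\in[t-1,t]\big).
\end{multline*}
The last event is a closed set of paths. Let $v$ belong to it, with
$F(v(0))\le K'$ and $I_{[0,t]}(v)\le K$. By \eqref{eq:return} there is
$s_0\le t-1$ with $W(v(s_0))\le F(v(s_0))/T_-\le C_K/t$. Concatenating paths, we
obtain $\inf_\cC W\le C_K/t+I_{[0,t]}(v)$. Theorem \ref{thm:dyn} now gives
\[
\limsup_n\frac1n\log\mu_n(u_n\in\cC)
\le-\min\Big\{c(K),\ K,\ \inf_\cC W-\frac{C_K}t\Big\}.
\]
Let $t\to\infty$, and then $K\to\infty$.

\emph{Lower bound.} By \eqref{eq:cK} we can fix $K$ such that
$\int_0^1\cH\le Kn/2$ with probability at least $1/2$, for large $n$. On this
event $\cH\le Kn$ during at least half of the time. By stationarity,
$\mu_n(\cH\le Kn)\ge1/4$.

Let $O$ be the open ball of radius $3\delta$ around a profile $u$ with
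$W(u)<\infty$. Let $v$ be an admissible path ending at $u$, with force $g$. Since
$F$ decreases along unforced solutions, \eqref{eq:return} allows us to choose $t$
so large that
\[
\|v(-t)-\bar u\|<\delta,\qquad
\|\cU(u_0,0)(t)-\bar u\|<\delta\quad\text{whenever }F(u_0)\le K' .
\]
Starting from such a $u_0$, apply no force on $[0,t]$ and the force $g(\cdot-2t)$
on $[t,2t]$. By contraction the path ends in $O$, and its action is at most
$I_{(-\infty,0]}(v)$. We also have
\[
\mu_n(u_n\in O)\ge\frac14\inf_{\cH(\omega)\le Kn}\bP_\omega(u_n(2t)\in O).
\]
So Theorem \ref{thm:dyn} gives
$\liminf_n\frac1n\log\mu_n(u_n\in O)\ge-I_{(-\infty,0]}(v)$. It remains to
optimize over $v$.

Finally, \eqref{eq:pressure} follows from Varadhan's lemma
\cite[Theorem 4.3.1]{DZ}. Its moment condition holds by Lemma \ref{lem:ness},
because $\|u_n\|\le3\sqrt X$.
\end{proof}

\section{Appendix A: Approximation of the macroscopic equation}

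\begin{lem}\label{lem:approx}
Let $F(u_0)<\infty$, $g\in L^2([0,t_*]\times[0,1])$ and $U=\cU(u_0,g)$.
\begin{enumerate}[i)]
\item If $g_j\to g$ weakly, then $\cU(u_0,g_j)\to U$ in $C([0,t_*];L^2)$.
\item Every test pair satisfies $\sup_t\|U(t)-v(t)\|\le\mathrm{Err}(v,a)$.
\item There are test pairs with arbitrarily small error.
\end{enumerate}
\end{lem}

\begin{proof}
i) By \eqref{eq:energy}, the paths $U_j=\cU(u_0,g_j)$ are bounded in
$H^1(0,t_*;L^2)$ and stay in a sublevel set of $F$. So they are precompact in
$C([0,t_*];L^2)$. By monotonicity
$\frac12\|U_j(t)-U(t)\|^2\le\int_0^t\la g_j-g,U_j-U\ra$, and the right hand side
tends to $0$ along every convergent subsequence.

ii) Integration by parts and \eqref{eq:fenchel} give
\begin{align*}
\frac d{dt}\frac12\|U-v\|^2
&=-\int_0^1(\sigma[U]-a)\,\partial_x(U-v)\,dx+\la U-v,g-\hat g\ra\\
&\le\int_0^1e(x,\partial_xv,a)\,dx+\la U-v,g-\hat g\ra .
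\end{align*}
So $\sup_t\|U-v\|$ satisfies \eqref{eq:xi}.

iii) We use the implicit Euler scheme, with the error estimator of Nochetto,
Savar\'e and Verdi \cite{NSV}. Choose $v^0\in C^1[0,1]$, with $v^0(0)=0$, close
to $u_0$ in $L^2$. Choose $\hat g$ close to $g$ in $L^2$, continuous in $x$, and
constant in time on the intervals of a uniform grid. Refine this grid to mesh
$\eta$, and let $g^j$ be the value of $\hat g$ on the $j$-th interval. Let $v^j$
minimize $F(v)+\frac1{2\eta}\|v-v^{j-1}-\eta g^j\|^2$. Then $v^j$ is regular, and
\[
\eta^{-1}(v^j-v^{j-1})=\sigma[v^j]'+g^j .
\]
In particular $v^j$ and $\sigma[v^j]$ are of class $C^1$. Interpolate the $v^j$
linearly in time, and let $a=\sigma[v^j]$ on the $j$-th interval. This is a test
pair with $\partial_tv-\partial_xa=\hat g$.

On the $j$-th interval the function $t\mapsto\int_0^1e(x,\partial_xv,a)dx$ is
convex, and it vanishes at the right endpoint. At the left endpoint it equals
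\begin{multline*}
F(v^{j-1})-F(v^j)+\big\la g^j-\eta^{-1}(v^j-v^{j-1}),\,v^j-v^{j-1}\big\ra\\
\le F(v^{j-1})-F(v^j)+\frac\eta4\|g^j\|^2 .
\end{multline*}
Summing over $j$ gives $\Delta\le\eta\,[F(v^0)+\frac14\int\|\hat g\|^2dt]$, which
tends to $0$ with $\eta$.
\end{proof}

\section{Appendix B: Stationary measures of the infinite chain}

The next lemma is a variant of the characterization of stationary states in
\cite{FFL}. It needs no entropy bound, because invariance under the two parts of
the generator is assumed separately.

\begin{lem}\label{lem:gibbs}
Fix $x\in[0,1]$. Let $\mu$ be a shift invariant probability measure on $\Omega$
that integrates $p_0^2+V(r_0)+|r_0V'(r_0)|$. Assume that
$\mu(\cA\phi)=\mu(\cS_x\phi)=0$ for all local test functions. Then, for all
$\rho,a\in\bR$,
\[
\mu\big((V'(r_0)-a)(r_0-\rho)\big)-T(x)\ge-e(x,\rho,a).
\]
\end{lem}

\begin{proof}
Write $T=T(x)$ and $\beta=1/T$. Let $\chi$ be a smooth compactly supported
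function of $(r_j)_{|j|\le l}$. The moment assumptions allow us to remove a
cutoff in the velocities. So we may use $\phi=\chi(r)e^{\mathrm i\xi\cdot p}$,
with $\xi\in\bR^{2l+1}$, in $\mu(\cS_x\phi)=0$. The function
$\hat m(\xi)=\mu(\chi e^{\mathrm i\xi\cdot p})$ then solves
$\xi\cdot\nabla\hat m=-T|\xi|^2\hat m$, which gives
$\hat m(\xi)=\mu(\chi)e^{-T|\xi|^2/2}$. Thus the velocities are independent
centered Gaussians of variance $T$, and they are independent of $r$.

In the same way we may use $\phi=p_i\chi(r)$, with $|i|\le l$, in
$\mu(\cA\phi)=0$. Integrating the velocities, we find
\[
\mu\big(V'(r_i)\chi-T\partial_{r_i}\chi\big)
=\mu\big(V'(r_{i+1})\chi-T\partial_{r_{i+1}}\chi\big).
\]
Since $V'(r_0)$ is integrable, we can also remove the cutoff in any of the
variables $r_j$. So the identity holds for all $i\in\mathbb Z$ when
$\chi=\chi_0(r_0)\chi_1(r_1,\dots,r_l)$, with $\chi_0$ and $\chi_1$ smooth and
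compactly supported.

By the ergodic theorem, $\frac1j\sum_{i=1}^jV'(r_i)$ converges in $L^1(\mu)$ to a
function $\lambda$ of $(r_i)_{i\ge1}$. Compare $i=0$ with the average over
$i=1,\dots,j$, and let $j\to\infty$. We get
\[
\mu\Big(\big[(V'(r_0)-\lambda)\chi_0(r_0)-T\chi_0'(r_0)\big]\,\chi_1\Big)=0 .
\]
Let $\chi_1$ vary, and let $\chi_0$ run through a countable dense family. It
follows that the conditional law $\pi$ of $r_0$ given $(r_i)_{i\ge1}$ almost
surely solves $T\pi'=-(V'-\lambda)\pi$ in the sense of distributions. Hence
$\pi(dr)\propto e^{-\beta(V(r)-\lambda r)}dr$. An integration by parts gives
\[
\int(V'(r)-a)(r-\rho)\,\pi(dr)=T+(\lambda-a)\big(\mathfrak r(\lambda,\beta)-\rho\big).
\]
Since $\lambda=\partial_rf(x,\mathfrak r(\lambda,\beta))$, the lemma follows from
\eqref{eq:fenchel}.
\end{proof}

\end{document}
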